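\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\Co}{\mathcal{O}}
\newcommand{\Oln}{\mathcal{O}^{\mathrm{ln}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ghom}{Homgr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
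\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dimgr}{dimgr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\triv}{triv}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Dirac induction theorem]
{A short proof of the Dirac induction theorem for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciubotaru and De Martino attached a global Dirac operator for the rational Cherednik algebra $\sH_{t,c}(G,\fh)$ to every irreducible representation $\tau$ of the complex reflection group $G$. Their main theorem says that its kernel and cokernel belong to category $\Co$ when $t\neq0$, and that its index is the costandard module of $\tau$ for all parameters. We deduce both assertions from one filtration, using the Poincar\'e--Birkhoff--Witt theorem and the exactness of the Koszul complex. No integral operators or Dunkl operators are needed. For $t\neq0$, the index formula is obtained in the Grothendieck group of $\Co$ itself.
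\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
To a complex reflection group $G\subseteq GL(\fh)$ and parameters $t,c$, Etingof and Ginzburg \cite{EG} associated the rational Cherednik algebra $\sH=\sH_{t,c}(G,\fh)$. Let $\Oln$ be the category of $\sH$-modules on which $\fh$ acts locally nilpotently. Its finitely generated objects form the category $\Co$ of \cite{GGOR}. Each $\tau\in\Irr(G)$ determines a standard module $M(\tau)$, a simple module $L(\tau)$ and a costandard module $\fM(\tau)$.

Ciubotaru \cite{Ci} defined a \emph{local} Dirac operator $D_Y$ for every $\sH$-module $Y$. Ciubotaru and De Martino \cite{CDM} then constructed a \emph{global} operator, modelled on those for symmetric spaces \cite{Pa,AS} and for graded affine Hecke algebras \cite{COT}. It is an odd $\sH$-linear endomorphism $D_\tau$ of the integral-reflection module $\fX(\tau\otimes S)$, where $S=\bigwedge\fh$. This module lies in $\Oln$ but not in $\Co$. Dirac induction sends $\tau$ to the index
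\[
I(\tau)=[\ker D_\tau^+]-[\coker D_\tau^+],
\]
where $D_\tau^+$ is the component of $D_\tau$ from the even part to the odd part. The purpose of this note is to give a short proof of the main theorem of \cite{CDM}, which appears there as the second and third theorems of the introduction. (All references to \cite{CDM} are to the arXiv version.)

\begin{thmintro}\label{t:main}
Let $\tau\in\Irr(G)$ and let $c$ be arbitrary.
\begin{enumerate}
\item If $t\neq0$, then $\ker D_\tau$ and $\coker D_\tau$ belong to $\Co$.
\item For every $t$, we have $I(\tau)=[\fM(\tau)]$ in the Grothendieck group of any Serre subcategory of $\sH$-modules that contains $\fX(\tau\otimes S)$, for instance $\Oln$. If $t\neq0$, the equality also holds in $K_0(\Co)$.
\end{enumerate}
\end{thmintro}

In \cite{CDM}, part (2) is stated for $\Oln$. The form given here is stronger; see Remarks \ref{r:K0} and \ref{r:t0}.

\subsection{}
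The only earlier proof known to us is that of \cite{CDM}. It develops a calculus of integral operators, writes $D_\tau$ in terms of commuting dual Dunkl operators, and squares the resulting expression. It then treats the kernel, the cokernel and the index by three separate arguments.

We regard the elements of $\fX(\tau\otimes S)$ as functions on $\sH\otimes S^*$. Then $D_\tau$ is composition with the local operator of the regular module, so there is no second square to compute. We exhibit a $D_\tau$-stable filtration $F_0\subseteq F_1\subseteq\cdots$ with two properties:
\begin{itemize}
\item $F_n/F_{n-1}$ is a finite sum of costandard modules, on which $D_\tau$ is invertible if $t\neq0$ and $n$ is large;
\item one half of $D_\tau$ makes each $F_n$ a resolution of $\fM(\tau)$.
\end{itemize}
By the first property, the kernel and cokernel can be computed on a single $F_n$, which lies in $\Co$. The second property gives the index.

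Several ingredients come from earlier work. The formula for the local square is due to Ciubotaru \cite[Proposition 4.9]{Ci}. For the polynomial representation it goes back to Dunkl and Opdam \cite[\S2.2]{DO}, who also use the complexes $K_n$ below. Huang and Wong \cite[\S2]{HW} identified the two halves of the local operator with Koszul differentials. Coinduced modules, and truncation by means of the Euler element, are used in \cite[\S\S2.3--2.4]{GGOR}; for Dirac induction of Harish-Chandra modules by coinduction, see \cite{PR}. The idea that $D_\tau^2$ is triangular, with almost all diagonal entries nonzero, is that of \cite[\S5.3]{CDM}, and the restriction of our resolution to singular vectors appears in \cite[\S5.4]{CDM}. Our contribution is to remove the operator calculus and to find a filtration that settles kernel, cokernel and index together.

\subsection{}
Two further theorems are announced in the introduction of \cite{CDM}. Neither is needed for Theorem \ref{t:main}, but we treat them for completeness. The first is a character formula for $L(\tau)$, proved in Theorem \ref{t:local}. The second compares local and global operators, and its assertion about kernels is Proposition \ref{p:locglob}. In both cases the argument is in substance the original one. The companion assertion about cokernels is false as stated, and \S\ref{ss:example} gives a counterexample.

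\section{The Cherednik algebra}

\subsection{Definitions}
We keep the normalisations of \cite{CDM}. Let $y_1,\dots,y_r$ and $x_1,\dots,x_r$ be dual bases of $\fh$ and $\fh^*$. For a reflection $s\in G$, let $\lambda_s\neq1$ be its nontrivial eigenvalue on $\fh^*$, and put $d_s=(1-\lambda_s)/2$. Choose $\alpha_s\in\fh^*$ and $\alpha_s^\vee\in\fh$ with $\alpha_s(\alpha_s^\vee)=2$ and
\begin{equation}\label{e:refl}
s(x)=x-d_s\,x(\alpha_s^\vee)\,\alpha_s,\qquad
s^{-1}(y)=y-d_s\,\alpha_s(y)\,\alpha_s^\vee\qquad(x\in\fh^*,\ y\in\fh).
\end{equation}
Let $t\in\bbc$ and let $c$ be a class function on the set of reflections. The algebra $\sH$ is the quotient of $T(\fh\oplus\fh^*)\rtimes G$ by the relations
\[
[x,x']=[y,y']=0,\qquad [y,x]=t\,x(y)-\sum_s c(s)\,\alpha_s(y)\,x(\alpha_s^\vee)\,s .
\]
Write $P=\Sym\fh^*$ and $Q=\Sym\fh$, with homogeneous components $P_d$ and $Q_m$. The Poincar\'e--Birkhoff--Witt (PBW) theorem \cite[Theorem 1.3]{EG} says that multiplication $\bbc G\otimes P\otimes Q\to\sH$ is bijective. Since $[y,x]\in\bbc G$, and $G$ normalises each $P_d$ and $Q_m$, we have
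\begin{equation}\label{e:lower}
\fh P_{k+1}\sH\subseteq P_k\sH,\qquad \sH Q_{k+1}\fh^*\subseteq \sH Q_k\qquad(k\geq0).
\end{equation}

\subsection{The Euler element}
Grade $\sH$ by placing $\fh^*$, $G$, $\fh$ in degrees $1$, $0$, $-1$. Set
\[
\Omega=\sum_s\frac{c(s)}{d_s}\,s,\qquad \be=\sum_i x_iy_i-\Omega .
\]
The element $\Omega$ is central in $\bbc G$. Let $N_c(\sigma)$ be the scalar by which it acts on $\sigma\in\Irr(G)$. The relations and \eqref{e:refl} give $\sum_ix_i[y_i,x]=tx+[\Omega,x]$ and $\sum_i[x_i,y]y_i=-ty+[\Omega,y]$. As $\be$ commutes with $G$, it follows that
\begin{equation}\label{e:euler}
[\be,u]=tk\,u\qquad\text{for $u\in\sH$ of degree $k$.}
\end{equation}

\subsection{Category $\Co$}
A module in $\Oln$ belongs to $\Co$ if it is finitely generated over $P$. Since $P$ is noetherian, $\Co$ is a Serre subcategory: it is closed under submodules, quotients and extensions. The standard module is $M(\tau)=\sH\otimes_{Q\rtimes G}\tau=P\otimes\tau$, where $\tau$ has degree $0$ and is killed by $\fh$. Its unique simple graded quotient is $L(\tau)$. We write $\ghom$ for the span of the homogeneous homomorphisms between graded modules.

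\section{Dirac operators: the local setting}

\subsection{The operator $D_Y$ and its square}
Put $\Lambda=S^*=\bigwedge\fh^*$. Let $\mu_x$ be exterior multiplication by $x$ on $\Lambda$, and let $\partial_y$ be contraction with $y$, so that $\partial_y\mu_x+\mu_x\partial_y=x(y)$. In \cite[\S3.1]{CDM}, the Clifford generators $x$ and $y$ act on $\Lambda$ by $2\mu_x$ and $-\partial_y$. The local Dirac operator of an $\sH$-module $Y$ is therefore the endomorphism
\[
D_Y=2a-b,\qquad a=\sum_j y_j\otimes\mu_{x_j},\quad b=\sum_j x_j\otimes\partial_{y_j},
\]
of $Y\otimes\Lambda$. Both $a$ and $b$ commute with the diagonal action $\rho$ of $G$, because the tensor $\sum_jx_j\otimes y_j$ is invariant.

\begin{proposition}[{cf.\ \cite[Proposition 4.9]{Ci}}]\label{p:square}
On $Y\otimes\Lambda^\ell$ we have $-\frac12D_Y^2=\be\otimes1+t\ell+\rho(\Omega)$.
\end{proposition}

\begin{proof}
The $y_j$ commute and the $\mu_{x_j}$ anticommute, so $a^2=0$. Likewise $b^2=0$. Hence
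\begin{align*}
-\tfrac12D_Y^2=ab+ba
&=\sum_i x_iy_i\otimes1+\sum_{i,j}[y_j,x_i]\otimes\mu_{x_j}\partial_{y_i}\\
&=\sum_i x_iy_i\otimes1+t\ell-\sum_s c(s)\,s\otimes\mu_{\alpha_s}\partial_{\alpha_s^\vee}.
\end{align*}
Now $d_s\mu_{\alpha_s}\partial_{\alpha_s^\vee}=1-s$ on $\Lambda$. Indeed, for $\omega\in\bigwedge(\ker\alpha_s^\vee)$, both sides kill $\omega$ and multiply $\alpha_s\wedge\omega$ by $1-\lambda_s$. The last sum is thus $\Omega\otimes1-\rho(\Omega)$.
\end{proof}

\subsection{Characters}
This subsection is not used later. For a graded module $Y$, grade $Y\otimes\Lambda$ by total degree, so that $D_Y$ has degree $0$. The local index $I_D(Y)$ is the even part minus the odd part of $\ker D_Y/(\ker D_Y\cap\im D_Y)$. Let $d_{\tau,\sigma}(\bq)$ be the graded multiplicity of $\sigma$ in $I_D(L(\tau))$. Let $n_{\tau,\sigma}(\bq)$ be that of $L(\sigma)$ in $M(\tau)$, a power series when $t=0$.

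\begin{theorem}[{\cite[\S3]{CDM}}]\label{t:local}
For $g\in G$,
\[
\ch(I_D(L(\tau)),g,\bq)=\ch(L(\tau),g,\bq)\,{\det}_{\fh^*}(1-g\bq).
\]
The matrices $[d_{\tau,\sigma}(\bq)]$ and $[n_{\tau,\sigma}(\bq)]$ are mutually inverse.
\end{theorem}

\begin{proof}
By \eqref{e:euler}, $\be$ acts on $L(\tau)_m$ by $tm-N_c(\tau)$. Let $W$ be the $\sigma$-isotypic part of the finite-dimensional space $(L(\tau)\otimes\Lambda)_n$. Then $-\frac12D_{L(\tau)}^2$ acts on $W$ by the scalar $tn-N_c(\tau)+N_c(\sigma)$. So $D_{L(\tau)}$ is either an odd automorphism or an odd differential on $W$, and in both cases $W$ contributes $W^+-W^-$ to the index. This proves the formula, since $\Lambda^+-\Lambda^-$ has character $\det_{\fh^*}(1-g\bq)$.

This determinant is the reciprocal of the character of $P$. Multiplying $\ch M(\tau)=\sum_\sigma n_{\tau,\sigma}\ch L(\sigma)$ by it gives $\tau=\sum_{\sigma,\sigma'}n_{\tau,\sigma}d_{\sigma,\sigma'}\,\sigma'$.
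\end{proof}

\section{Integral-reflection modules as spaces of functions}

\subsection{The modules $\fX(E)$ and $\fM(E)$}\label{ss:X}
Let $E$ be a finite-dimensional $G$-module.

\begin{definition}
Let $\fX(E)$ be the space of linear maps $f:\sH\to E$ that satisfy $f(gu)=gf(u)$ for $g\in G$ and vanish on $P_k\sH+\sH Q_k$ for some $k$. Let $\sH$ act by $(hf)(u)=f(uh)$. Let $\fM(E)$ be the submodule of maps that vanish on $\fh^*\sH$.
\end{definition}

The action preserves the vanishing condition by \eqref{e:lower}, and $\fX(E)\in\Oln$ because $Q_kf=0$. By the PBW theorem, taking the values $f(pq)$ for $p\in P$, $q\in Q$ identifies
\begin{equation}\label{e:PBW}
\fX(E)=\bigoplus_{d,m\geq0}\Hom(P_d\otimes Q_m,E),\qquad
\fM(E)=\bigoplus_{m\geq0}\Hom(Q_m,E).
\end{equation}
These are graded modules, the summand indexed by $(d,m)$ having degree $m-d$.

\begin{remark}\label{r:dictionary}
These are the modules $\fX_{t,c}(E)$ and $\fM_{t,c}(E)$ of \cite[\S\S4.2--4.3]{CDM}. There, $\fX_{t,c}(E)=P\otimes Q\otimes E$ is constructed as the bigraded dual of the $\sH^{\mathrm{op}}$-module induced from $E^*$, that is, of $E^*\otimes_{\bbc G}\sH$. A linear form on this space is the same as an equivariant map $\sH\to E$. Explicitly, $p_0\otimes q_0\otimes z$ is the function $pq\mapsto\langle p,q_0\rangle\langle p_0,q\rangle z$, where $\langle\,,\rangle$ is the pairing of $P$ and $Q$ by differentiation. Thus $y$ differentiates $p_0$, and $G$ acts diagonally. The formula for the action of $x$ in \cite{CDM} is the transpose of the identity
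\[
pqx=pxq+t\,p\,\partial_x(q)-\sum_s\frac{c(s)}{d_s}\,x(\alpha_s^\vee)\;s\cdot s^{-1}(p)\,\frac{q-s^{-1}(q)}{\alpha_s^\vee},
\]
the integral operators being the transposes of the divided differences. We make no use of these formulae.
\end{remark}

\subsection{Finite generation}
Since $\be+\Omega\in\fh^*\sH$, we have
\begin{equation}\label{e:eM}
f(\be u)=-\Omega f(u)\qquad(f\in\fM(E),\ u\in\sH).
\end{equation}

\begin{lemma}[{cf.\ \cite[\S2]{GGOR}}]\label{l:costandard}
If $t\neq0$, then $\fM(E)\in\Co$.
\end{lemma}

\begin{proof}
Put $Y=\fM(E)$. For $f\in Y_m$ and $q\in Q_m$, equations \eqref{e:euler} and \eqref{e:eM} give
\[
(\be f)(q)=f((\be+tm)q)=(tm-\Omega)f(q).
\]
On the other hand, $\be$ acts on the $G$-module $Y/\fh^*Y$ as $-\Omega$. So this quotient vanishes in degree $m$ unless $tm=N_c(\sigma)-N_c(\sigma')$ for some $\sigma,\sigma'\in\Irr(G)$. Hence $Y_m=\fh^*Y_{m-1}$ for all large $m$. Each $Y_m$ is finite dimensional, and $Y_m=0$ for $m<0$, so $Y$ is finitely generated over $P$.
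\end{proof}

\section{Dirac operators: the global setting}

\subsection{The operator $D_\tau$}
Fix $\tau\in\Irr(G)$ and put $\fX=\fX(\tau\otimes S)$. Since $\tau\otimes S=\Hom(\Lambda,\tau)$, the elements of $\fX$ are $G$-equivariant maps $f:\sH\otimes\Lambda\to\tau$. The \emph{global Dirac operator} is
\[
D_\tau f=f\circ D_\sH=2f\circ a-f\circ b,
\]
where $D_\sH$ is the local operator of the left regular module. This is the definition by transposition in \cite[\S5.1]{CDM}, read through Remark \ref{r:dictionary}. The maps $f\mapsto f\circ a$ and $f\mapsto f\circ b$ preserve $\fX$ by \eqref{e:lower}. They are $\sH$-linear, because left and right multiplications commute.

A superscript $\ell$ will denote the part of a module supported on $\sH\otimes\Lambda^\ell$. A superscript $+$ or $-$ denotes the sum over even or odd $\ell$. Thus $D_\tau$ has components $D_\tau^\pm:\fX^\pm\to\fX^\mp$.

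\subsection{A filtration}
For $n\geq-1$, define
\[
F_n=\{f\in\fX\mid f(P_d\sH\otimes\Lambda^\ell)=0\text{ whenever }d+\ell>n\}.
\]
These are $\sH$-submodules, with $F_{-1}=0$, $F_0=\fM(\tau)$ and union $F_\infty=\fX$. The operator $b$ raises $d$ by one and lowers $\ell$ by one. The operator $a$ raises $\ell$ by one and, by \eqref{e:lower}, lowers $d$ by at most one. So $F_n$ is stable under composition with $a$ and with $b$, and hence under $D_\tau$.

Consider the finite-dimensional $G$-modules
\[
K_n=\bigoplus_{d+\ell=n}P_d\otimes\Lambda^\ell,\qquad E_n=\Hom(K_n,\tau).
\]
By \eqref{e:PBW}, taking the values $f(pq\otimes\omega)$ gives an identification of vector spaces
\begin{equation}\label{e:Fn}
F_n=\bigoplus_{0\leq k\leq n}\ \bigoplus_{m\geq0}\Hom(K_k\otimes Q_m,\tau).
\end{equation}

\begin{lemma}\label{l:layers}
For $n\geq0$, there is an isomorphism of $\sH$-modules $F_n/F_{n-1}\cong\fM(E_n)$. Under it, $-\frac12D_\tau^2$ becomes composition with the endomorphism $tn+N_c(\tau)-\Omega$ of $E_n$.
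\end{lemma}

\begin{proof}
For $f\in F_n$, define $\bar f:\sH\to E_n$ by
\[
\bar f(u)(p\otimes\omega)=f(pu\otimes\omega)\qquad(p\in P_d,\ \omega\in\Lambda^\ell,\ d+\ell=n).
\]
This map is equivariant, since $pgu\otimes\omega=\rho(g)\bigl(g^{-1}(p)u\otimes g^{-1}\omega\bigr)$. It vanishes on $\sH Q_k$ for large $k$, and on $\fh^*\sH$ because $f\in F_n$. So $f\mapsto\bar f$ is an $\sH$-linear map $F_n\to\fM(E_n)$. In \eqref{e:Fn} it is the projection onto the terms with $k=n$, so it is surjective with kernel $F_{n-1}$.

Next, $\be p=p(\be+td)$ by \eqref{e:euler}, and $f\circ\rho(\Omega)=N_c(\tau)f$ by equivariance. Proposition \ref{p:square} for $Y=\sH$ therefore gives
\[
-\tfrac12(D_\tau^2f)(pu\otimes\omega)=f\bigl(p\,(\be+tn+N_c(\tau))\,u\otimes\omega\bigr).
\]
This is the value at $p\otimes\omega$ of $\bar f\bigl((\be+tn+N_c(\tau))u\bigr)$, which equals $(tn+N_c(\tau)-\Omega)\bar f(u)$ by \eqref{e:eM}.
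\end{proof}

\begin{lemma}\label{l:koszul}
For $0\leq n\leq\infty$, the maps $f\mapsto f\circ b$ give an exact sequence of $\sH$-modules
\[
0\longrightarrow\fM(\tau)\longrightarrow F_n^0\longrightarrow F_n^1\longrightarrow\cdots\longrightarrow F_n^r\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We have $b(pq\otimes\omega)=\sum_j(x_jp)q\otimes\partial_{y_j}\omega$. So \eqref{e:Fn} is a direct sum of complexes, in which the differential is the transpose of the Koszul differential $b$ of $K_k$. The de Rham differential $\delta$ on the polynomial forms $P\otimes\Lambda$ satisfies Cartan's formula $b\delta+\delta b=k$ on $K_k$. Hence the terms with $k>0$ are acyclic. The terms with $k=0$ make up $F_0=\fM(\tau)$, concentrated in $\ell=0$.
\end{proof}

\subsection{Kernel, cokernel and index}
When $t\neq0$, let $n_0$ be the largest integer among the finitely many numbers $(N_c(\sigma)-N_c(\tau))/t$, $\sigma\in\Irr(G)$. Taking $\sigma=\tau$ shows that $n_0$ exists and is nonnegative.

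\begin{proof}[Proof of Theorem \ref{t:main}]
(1) For $n>n_0$, the endomorphism $tn+N_c(\tau)-\Omega$ of $E_n$ is invertible. By Lemma \ref{l:layers}, $D_\tau^2$, and hence $D_\tau$, is bijective on $F_n/F_{n-1}$. It follows that $D_\tau$ is bijective on each $F_n/F_{n_0}$, and so on their union $\fX/F_{n_0}$. By the snake lemma, $D_\tau$ has the same kernel and cokernel on $F_{n_0}$ as on $\fX$, and so do $D_\tau^\pm$ and $D_\tau^2$. Finally, $F_{n_0}\in\Co$ by Lemmas \ref{l:layers} and \ref{l:costandard}, so all its subquotients lie in $\Co$.

(2) For a Serre subcategory containing $\fX$, take $F=\fX$. For $t\neq0$ and the category $\Co$, take $F=F_{n_0}$. In either case $F$ lies in the category, and the sequence
\[
0\longrightarrow\ker D_\tau^+\longrightarrow F^+\xrightarrow{\ D_\tau^+\ }F^-\longrightarrow\coker D_\tau^+\longrightarrow0
\]
is exact. Together with Lemma \ref{l:koszul}, this gives
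\[
I(\tau)=[F^+]-[F^-]=\sum_{\ell=0}^r(-1)^\ell[F^\ell]=[\fM(\tau)].\qedhere
\]
\end{proof}

Give the summand of \eqref{e:Fn} indexed by $(k,m)$ the degree $m-k$. The two exact sequences just used then consist of maps of degree $0$, so part (2) also holds for categories of graded modules.

\begin{remark}\label{r:K0}
The choice of category matters. Every class in the Grothendieck group of $\Oln$ is zero, since $Y\oplus Y^{\oplus\mathbb N}\cong Y^{\oplus\mathbb N}$. By contrast, for $t\neq0$ the class $[\fM(\tau)]\in K_0(\Co)$ has rank $\dim\tau$ over $P$.

The choice of filtration also matters. The index computation in \cite[\S5.3]{CDM} filters by $d$ alone, and asserts that each step has Euler characteristic $[\fM(\tau)]$. This fails in $K_0(\Co)$: those Euler characteristics have rank $0$, because $\dim S^+=\dim S^-$. Filtering by $d+\ell$ keeps each complex $K_n$ whole.
\end{remark}

\begin{remark}\label{r:t0}
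Let $t=0$. Then $R=P^G\otimes Q^G$ is central in $\sH$ \cite{EG,Go}. By the Chevalley--Shephard--Todd theorem, $R$ is a polynomial ring over which $P\otimes Q$ is free of finite rank. The module $\fM(\tau)$ is infinite dimensional and killed by $P^G_+$, so it is not in $\Co$, and there can be no formula in $K_0(\Co)$.

Part (2) nevertheless has content. By \eqref{e:PBW}, the $R$-module $\fX$ is a finite sum of copies of the injective hull of the residue field $\bbc$ at the origin, so it is artinian. We may thus work with the graded $\sH$-modules that are artinian over $R$. On these, $Y\mapsto\sum_i(-1)^i\dimgr\Ext^i_R(\bbc,Y)$ is an additive function with values in $\bbz[\bq^{\pm1}]$. Its value on $I(\tau)=[\fX^+]-[\fX^-]$ is $(\dim\tau)(1-\bq^{-1})^r\pi(\bq)\pi(\bq^{-1})\neq0$, where $\pi$ is the Poincar\'e polynomial of the coinvariant algebra.
\end{remark}

\subsection{Local and global kernels}
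Let $Y$ be a graded module in $\Co$, with graded dual $Y^\dagger$. In the conventions of \cite{CDM}, the operator $D_{Y^\dagger}$ on $Y^\dagger\otimes S=(Y\otimes\Lambda)^\dagger$ is minus the transpose of $D_Y$.

\begin{proposition}[{\cite[\S5.7]{CDM}}]\label{p:locglob}
$\ghom_\sH(Y,\ker D_\tau)\cong\ghom_G(\tau^*,\ker D_{Y^\dagger})$.
\end{proposition}

\begin{proof}
For $\phi\in\ghom_G(Y\otimes\Lambda,\tau)=\ghom_G(\tau^*,Y^\dagger\otimes S)$ and $v\in Y$, put $f_v(u\otimes\omega)=\phi(uv\otimes\omega)$. If $\phi$ and $v$ are homogeneous, then $f_v$ is supported in one degree and vanishes on $\sH Q_k\otimes\Lambda$ for large $k$. Hence $f_v\in\fX$. The assignment $\phi\mapsto(v\mapsto f_v)$ is a bijection onto $\ghom_\sH(Y,\fX)$, with inverse given by evaluation at $u=1$. It sends $\phi\circ D_Y$ to $v\mapsto D_\tau f_v$. Now take kernels.
\end{proof}

\subsection{An example: $G=\bbz_2$}\label{ss:example}
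Take $r=1$, $t=1$, $c=\frac12$ and $\tau=\sgn$. With $x=\alpha_s$ and $y=\alpha_s^\vee/2$, we have $yx=xy+1-s$ and $\Omega=s/2$. So $n_0=1$, and the kernel and cokernel can be computed on $F_1$. Here
\[
F_0=\fM(\sgn),\qquad F_1^+/F_0\cong F_1^-\cong\fM(\triv).
\]
Since $D_\tau^+f=-f\circ b$, Lemma \ref{l:koszul} shows that $D_\tau^+$ is surjective with kernel $F_0$.

An element $f\in F_1^-$ satisfies $f(xu\otimes x)=0$ and $f(su\otimes x)=f(u\otimes x)$, and
\[
(D_\tau f)(u\otimes1)=2f(yu\otimes x).
\]
Taking $u\in x\sH$ shows that $D_\tau f\in F_0$. Taking $u=y^m$ shows that every element of $F_0$ arises in this way. Hence $\coker D_\tau\cong\fM(\triv)$, in agreement with \cite[\S5.8]{CDM}.

It is stated in \cite[\S\S1.3, 5.7]{CDM} that $\ghom_G(\tau^*,\coker D_{Y^\dagger})$ embeds in $\ghom_\sH(Y,\coker D_\tau)$ for every $Y\in\Co$. This fails here for $Y=M(\sgn)$. The degree $0$ part of $Y^\dagger\otimes S$ is a copy of $\tau^*$ and is purely even. Since $D_{Y^\dagger}$ is odd of degree $0$, this copy survives in the cokernel, and the first space is nonzero. The second space is zero, because the vectors of $\fM(\triv)$ killed by $y$ form the trivial representation of $G$.

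\end{document}
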